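# Quadrupolar secular Hamiltonian of hierarchical triples: the outer 2PN cross term for arbitrary masses and its strong-field form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quadrupole coupling that drives von Zeipel–Lidov–Kozai (ZLK) cycles is known to first post-Newtonian (1PN) order. We obtain it in closed form to 2PN order in the field of the outer orbit, for arbitrary masses, eccentricities and inclination. The tidal field acting on the inner binary is reduced to a normal form with few coefficients, which are fixed by two test-body scattering problems and the known energy of circular orbits. The 1PN part reproduces the next-to-leading order cross term of Arakida. At 2PN order the harmonic in the outer argument of pericenter acquires a logarithmic dependence on the eccentricity. For a light binary on an eccentric equatorial Kerr geodesic we go to all orders: each Mino-time harmonic of the nonaxisymmetric tidal field is a quintic polynomial divided by a hyperbolic sine. At every commensurability between the radial motion and the rotation of the tidal axes, the averaged field is nonaxisymmetric, and the ZLK integral $j_z$ is lost at quadrupole order.

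## I. Introduction

A distant mass $m_3$ changes the eccentricity and inclination of a binary $(m_1,m_2)$ through the ZLK mechanism [1]. Relativity adds precessions and also modifies the tidal coupling itself. These modifications, the cross terms, are ordered in $\delta=G(m_1+m_2)/(c^2a_1)$ and the ratio of semimajor axes $\varepsilon=a_1/a_2$.

The 1PN cross terms were studied by Naoz et al. [2], by Lim and Rodriguez (LR) [3], and by Kuntz, Serra and Trincherini (KST) [4]. Arakida [5] derived the secular quadrupole Hamiltonian through order $\delta\varepsilon^4$. He found that its dependence on the outer argument of pericenter $\omega_2$ controls the relativistic modulation of LR's triples. Will [6] has since treated the 1PN problem with the two-timescale method.

For a light binary near a massive black hole, the strong-field secular Hamiltonian is known for circular outer orbits [7]. Eccentric outer orbits have been treated by numerical integration [8] and by expansions about circular motion [9].

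Near a massive tertiary the outer PN parameter is much larger than $\delta$, so its square can matter more than $\delta$ itself. We compute this term, of order $\delta^2\varepsilon^5$. Like KST we regard the inner binary as a particle with multipoles. From the two-body literature we borrow the idea of fixing a PN interaction through the polynomial mass dependence of scattering [10]. We obtain the following results.

(i) The outer 2PN × quadrupole Hamiltonian is given in closed form for all masses and eccentricities, Eqs. (27) and (28).

(ii) Its 1PN part gives an analytic confirmation of the two quadrupole-type coefficients that Ref. [5] found by computer algebra.

(iii) For a light binary on an equatorial Kerr geodesic, the coupling is given exactly in the field strength, eccentricity and spin, Eqs. (33) and (34). Its nonaxisymmetric part is nonzero on every commensurability, Eq. (37).

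Section II defines the secular coefficients and states the published input. Section III constructs the normal form. Sections IV and V derive the 2PN and strong-field results, and Secs. VI and VII discuss and summarize them. The integrals are evaluated in three appendices.

## II. Hamiltonian, elements and orders

### A. Notation

Let $m=m_1+m_2$, $M=m+m_3$, $\mu_1=m_1m_2/m$ and $\mu_2=mm_3/M$. Define

$$X=\frac mM,\quad X_3=1-X,\quad \eta=XX_3,\quad \chi=7-X,\quad \sigma=\tfrac32+X+\tfrac12X^2 .$$

The outer elements are defined by the action variables $L_2=\mu_2\sqrt{GMa_2}$ and $G_2=L_2\ell$, where $\ell=\sqrt{1-e_2^2}$. The outer PN parameter is

$$u=\frac{GM}{c^2a_2\ell^2}=\frac{\delta\varepsilon}{X\ell^2}.\tag{1}$$

We consider the conservative terms linear in the Newtonian mass quadrupole $Q^{ij}$ of the inner binary. We work at leading order in the ratio $G_1/G_2$ of the two angular momenta. The secular Hamiltonian will take the form

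$$K_{\rm Q}=A_{\rm Q}\,(C_ZZ+C_YY),\qquad A_{\rm Q}=-\frac{G\mu_1m_3a_1^2}{16a_2^3\ell^3},\tag{2}$$

with the angular structures of Ref. [5],

$$\begin{aligned}Z&=-2+12e_1^2+6(\mathbf j_1\!\cdot\hat{\mathbf z})^2-30(\mathbf e_1\!\cdot\hat{\mathbf z})^2,\\ Y&=10\big[(\mathbf e_1\!\cdot\hat{\mathbf u})^2-(\mathbf e_1\!\cdot\hat{\mathbf v})^2\big]-2\big[(\mathbf j_1\!\cdot\hat{\mathbf u})^2-(\mathbf j_1\!\cdot\hat{\mathbf v})^2\big].\end{aligned}\tag{3}$$

Here $\mathbf e_1$ and $\mathbf j_1$ are the inner eccentricity and dimensionless angular-momentum vectors. The vector $\hat{\mathbf z}$ is the outer orbit normal, $\hat{\mathbf u}$ points to the mean outer pericenter, and $\hat{\mathbf v}=\hat{\mathbf z}\times\hat{\mathbf u}$. Newtonian theory has $C_Z=1$ and $C_Y=0$. From now on $G=c=M=1$.

### B. The quadrupole coupling and its average

At linear order in $Q^{ij}$ the interaction is [11, 12]

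$$H_{\rm Q}=\frac12\frac{d\tau}{dt}\,\mathcal E_{ij}Q^{ij}.\tag{4}$$

The proper time $\tau$ and the regularized tidal tensor $\mathcal E_{ij}$ are those of the mass $m$ in the unperturbed two-body problem $(m,m_3)$. We refer tensors to a *gyroscope frame*, which is parallel transported with $m$ and has its $x$ axis along $\hat{\mathbf u}$ at one pericenter passage. We write $T_+=T_{xx}-T_{yy}+2iT_{xy}$.

We first put the monopole and spin–orbit (de Sitter) Hamiltonians in action–angle form. We then eliminate the outer mean anomaly $\mathcal M_2=n_2t$ from $H_{\rm Q}$ with a generator of zero time average. This fixes the averaging gauge and gives $K_{\rm Q}=\langle H_{\rm Q}\rangle$.

In the gyroscope frame $\hat{\mathbf u}$ turns uniformly through an angle $k\mathcal M_2$, where $k$ is the fractional pericenter advance minus the de Sitter precession. The average therefore involves two integrals over a radial period,

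$$\mathcal A=\frac1{2\pi}\oint\mathcal E_{zz}\,d\tau,\qquad \mathcal B=-\frac1{6\pi}\oint\mathcal E_+\,e^{-2ik\mathcal M_2}\,d\tau.\tag{5}$$

Both are real by time reversal. The inner averages of the trace-free quadrupole are $\bar Q_{zz}=-\mu_1a_1^2Z/12$ and $\bar Q_{uu}-\bar Q_{vv}=\mu_1a_1^2Y/4$. Hence

$$K_{\rm Q}=-\tfrac1{16}\mu_1a_1^2\,n_2\,(\mathcal AZ+3\mathcal BY).\tag{6}$$

### C. Two-body input

Let $h$ be the total energy of the outer two-body system, rest mass included. Define

$$\gamma=1+\frac{h^2-1}{2\eta},\qquad p^2=\gamma^2-1,\qquad \lambda=\frac{hG_2}{\mu_2},\qquad y=\frac1{\lambda^2}=\frac u{h^2}.\tag{7}$$

For scattering, $\gamma$ is the relative Lorentz factor and $b=\lambda/p$ is the impact parameter. For bound orbits $p^2<0$. We use three published results.

*Energy.* The 2PN Delaunay Hamiltonian is [13]

$$\begin{aligned}\frac{h-1}{\eta}=-\frac{u\ell^2}2\Big\{1&+u\Big[6\ell-\tfrac{15-\eta}4\ell^2\Big]\\&+u^2\Big[\tfrac52(7-2\eta)\ell+27\ell^2-\tfrac32(35-4\eta)\ell^3+\tfrac{145-15\eta+\eta^2}8\ell^4\Big]\Big\}.\end{aligned}\tag{8}$$

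*Precession.* Equation (8) and the next-to-leading order spin–orbit coupling [14] give (Appendix A)

$$k=y\big[\sigma+\tfrac34(1+2X+2X^2)p^2\big]+\tfrac32s_2y^2,\qquad s_2=\tfrac14(35+30X^2+4X^3+X^4).\tag{9}$$

*Circular orbits.* Give the body $m$ an aligned spin $S$ and the quadrupole $Q_{zz}=-2CS^2/(3m)$. At orbital frequency $\Omega=x^{3/2}$, the part of the binding energy linear in $C$ is [15]

$$\begin{aligned}E_C=\frac{X_3CS^2}{2X}x^3\Big\{1&+x\Big[\tfrac52(1+\eta)+\tfrac{10}3X^2\Big]\\&+x^2\Big[\tfrac{63}8+\tfrac{77}{24}\eta-\tfrac{91}{24}\eta^2+\big(\tfrac{31}2-\tfrac{35}9\eta\big)X^2\Big]\Big\}.\end{aligned}\tag{10}$$

This term comes from the coupling (4), which here equals $-(CS^2/2X)X_3u^3C_Z$. At fixed $\Omega$, the perturbation shifts $E-\Omega G_2$ by $H_{\rm Q}$, so $E_C=(1-\Omega\partial_\Omega)H_{\rm Q}$. Thus $u^3C_Z/x^3$ is the brace in Eq. (10) with its $x$ and $x^2$ terms divided by $5/3$ and $7/3$. Equation (8) gives $x=u+(3+\frac13\eta)u^2+(18-\frac94\eta+\frac29\eta^2)u^3$, and therefore

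$$C_Z\big|_{\ell=1}=1+\big(\tfrac{21}2+\tfrac52X-\tfrac12X^2\big)u+\big(\tfrac{819}8+\tfrac{165}8X+\tfrac{319}{28}X^2-\tfrac74X^3+\tfrac38X^4\big)u^2.\tag{11}$$

## III. Normal form of the tidal field

We need only the structure of the 2PN tidal tensor. Let $\mathbf R=R\hat{\mathbf N}$ be the outer separation in harmonic coordinates. Through 2PN order, the conservative equations of motion, $d\tau/dt$, the spin precession vector and $R^3\mathcal E_{ij}$ are polynomials in $\hat{\mathbf N}$, $\dot{\mathbf R}$ and $1/R$ [11, 16]. They are covariant under rotations, reflections and time reversal. We give velocities weight 1 and $1/R$ weight 2, so that a relative $n$PN correction has weight $2n$.

### A. The orbit

We first show that the orbit can be parametrized by an exact conic,

$$w=y(1+e\cos f),\qquad e^2=1+q^2\lambda^2,\qquad V_r\equiv\frac{e\sin f}\lambda,\qquad V_r^2=q^2+2w-\lambda^2w^2,\tag{12}$$

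where $w=R^{-1}(1+\text{polynomial})$ and $q^2=p^2+O(p^4)$ depends only on the energy.

The first integrals express $\dot R^2$ as $p^2+2/R-\lambda^2/R^2$ plus higher-weight polynomials in $p^2$, $1/R$ and $\lambda^2/R^2$. Substitute $1/R=w[1+F(q^2,w)]$. To first order in $F$ the leading part becomes

$$V_r^2+(p^2-q^2)+2F\,(V_r^2-q^2-w).$$

Modulo $V_r^2$, a correction of given weight is a homogeneous polynomial in $(q^2,w)$. It is therefore a multiple of $q^2+w$ plus a multiple of a power of $q^2$. The first part is cancelled by $F$ and the second by $p^2-q^2$. After two such steps, $\dot R=V_r(1+\text{polynomial})$ and $\dot f=\lambda w^2(1+\text{polynomial})$, as required.

Circular orbits have $e=0$, that is $q^2=-y$. On them Eq. (8) gives $p^2=-u[1+2u+(9-2\eta)u^2]$. Since $q$ depends only on the energy, all orbits obey

$$g^2\equiv p^2/q^2=1+(\eta-2)p^2+\big(5-\tfrac{17}4\eta\big)p^4.\tag{13}$$

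Next consider the angle of $\hat{\mathbf N}$ in the gyroscope frame. Its $f$ derivative is a polynomial in $(q^2,w,V_r^2)$. For integers $i,j\ge0$,

$$\frac d{df}\big(\lambda w^{i+1}V_r^{2j+1}\big)=w^iV_r^{2j}\big[(2j+1)(q^2+w)-(i+2j+2)V_r^2\big].\tag{14}$$

By adding such periodic terms to the angle we can remove every power of $V_r^2$. The resulting angle $\psi$ obeys $d\psi/df=s_0+s_1w+s_2w^2$, with energy-dependent coefficients. Its mean rate is $1+k=s_0+s_1y+\frac12s_2y(3y+q^2)$. Comparison with Eq. (9) identifies $s_2$ with the quantity given there and yields

$$\frac{d\psi}{df}=1+s_1w+s_2w^2,\qquad s_1=\sigma+\big[\tfrac34(1+2X+2X^2)-\tfrac12s_2\big]p^2.\tag{15}$$

Let $\mathbf n$ be the unit vector at angle $\psi$, and put $\mathbf V=V_r\mathbf n+\lambda w\,\hat{\mathbf z}\times\mathbf n$. The added angles all contain the factor $\lambda w$, so $\hat{\mathbf N}$ and $\dot{\mathbf R}$ are polynomials in $(\mathbf n,\mathbf V,w)$.

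### B. The tidal tensor

Through 2PN order,

$$\begin{aligned}\mathcal E_{ij}\,d\tau=\frac{X_3w}{\lambda}\Big[&-3(\alpha_0+\alpha_1w+\alpha_2w^2)\,n^{\langle i}n^{j\rangle}\\&+\tfrac32\lambda^2w^2(\beta_0+\beta_1w)\,\hat z^{\langle i}\hat z^{j\rangle}\Big]df+X_3\,d(w^2S_{ij}).\end{aligned}\tag{16}$$

Angular brackets denote the symmetric trace-free part. The coefficients depend only on the energy and $X$, and $S_{ij}$ is a polynomial with terms of weight 1 and 3.

To prove this, write $\mathcal E_{ij}d\tau=X_3wT_{ij}\,df/\lambda$. By covariance, $T_{ij}$ is a combination of

$$n^{\langle i}n^{j\rangle},\qquad V_r\,n^{\langle i}V^{j\rangle},\qquad V^{\langle i}V^{j\rangle},$$

with coefficients polynomial in $(q^2,w,V_r^2)$. Such tensors form spaces of dimension 5 at weight 2 and dimension 12 at weight 4. Each space has two subspaces.

1. The terms in the square bracket of Eq. (16) span dimensions 3 and 5. They are polynomial because $\lambda w\hat{\mathbf z}=\mathbf n\times\mathbf V$.
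2. Take $S_{ij}$ to be a combination of $V_rn^{\langle i}n^{j\rangle}$, $n^{\langle i}V^{j\rangle}$ and $V_rV^{\langle i}V^{j\rangle}$. The derivatives $w^{-3}d(w^2S_{ij})/dt$ along the Kepler flow span dimensions 2 and 7. The map from $S_{ij}$ is injective, because a conserved $w^2S_{ij}$ tends to zero along every hyperbola and hence vanishes.

The two subspaces meet only in zero. Indeed, a derivative integrates to zero over every hyperbola. At large $\lambda$ the terms with $\alpha_j$ and $\beta_j$ contribute at order $\lambda^{-j-2}$. For the lowest $j$ present, the $+$ component is proportional to

$$\alpha_j\int_{-\pi/2}^{\pi/2}\cos^{j+1}\!f\,\cos2f\,df .$$

The integral is positive, so $\alpha_j=0$. The $zz$ component then forces $\beta_j=0$.

Since $3+2=5$ and $5+7=12$, the subspaces are complementary. We reduce weight 2 first. The difference between Eq. (15) and the Kepler flow adds a polynomial of weight 4, which is reduced with the other terms of that weight. This proves Eq. (16).

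### C. Terms that drop out of the average

The exact differential in Eq. (16) does not contribute to $\mathcal A$. After an integration by parts, its contribution to $\mathcal B$ is proportional to

$$k\oint w^2S_+e^{-2ik\mathcal M_2}\,d\mathcal M_2 .$$

Since $k$ is of 1PN order, only the weight-1 part of $S_+$ on a Kepler ellipse matters. There $w^2d\mathcal M_2\propto df$, and $S_+$ contains only $e^{if}$, $e^{2if}$ and $e^{3if}$. The integral vanishes, so $S_{ij}$ is not needed at 2PN order.

We also need $\mathcal M_2(f)$ to 1PN order. In general, with constants $t_i$,

$$dt=(1+t_1q^2+t_2w+t_3\lambda^2w^2)\,\frac{df}{\lambda w^2}.$$

The last term would add $2\pi t_3\lambda$ to the period. By Eq. (8) the 1PN period depends only on the energy, so $t_3=0$. Using $d(V_r/w)/dt=q^2+w$, we find

$$\mathcal M_2=\mathcal M(e,f)+\text{const}\times V_r/w,$$

where $\mathcal M(e,f)$ is the Keplerian mean anomaly. The second term contributes to $\mathcal B$ in proportion to $\oint e^{2if}\sin f\,df=0$. We may therefore replace $\mathcal M_2$ by $\mathcal M(e,f)$ in Eq. (5).

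## IV. The 2PN × quadrupole cross term

### A. Matching to scattering

Equation (16) is a polynomial identity, so it also holds for unbound orbits. Define $I_z=\int\mathcal E_{zz}d\tau$ and $I_+=\int\mathcal E_+d\tau$ over a whole encounter, with $\psi=0$ at pericenter. The exact differential drops out. At large $\lambda$,

$$w=\frac q\lambda\cos f+\frac1{\lambda^2}+\dots,\qquad \psi=f+\frac{s_1q}\lambda\sin f+\dots.$$

The integrands vanish at the endpoints, so we may integrate over $|f|<\pi/2$. Up to $O(\lambda^{-4})$,

$$\begin{aligned}\frac{I_z}{X_3}&=\frac{2q\alpha_0+\frac43q^3\beta_0}{\lambda^2}+\frac\pi{\lambda^3}\Big[\alpha_0+\tfrac12q^2(\alpha_1+3\beta_0)+\tfrac38q^4\beta_1\Big],\\ -\frac{I_+}{X_3}&=\frac{2q\alpha_0}{\lambda^2}+\frac{3\pi q^2}{4\lambda^3}(\alpha_1-2s_1\alpha_0).\end{aligned}\tag{17}$$

The quantities $I_z$ and $|I_+|$ are independent of the coordinates and of the choice of in-plane axes. At fixed $b$ and $\gamma$, each order of the post-Minkowskian expansion is a homogeneous polynomial in the masses [10]. The tidal field also vanishes when $m_3=0$. Both quantities thus have the form

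$$\frac{m_3}{b^2}\Big[F_0(\gamma)+\frac{m_3F_1(\gamma)+mF_2(\gamma)}b+\dots\Big].$$

The three functions follow from the test-body limits $X\to0$ and $X\to1$, computed in Appendix B. For all $X$,

$$\begin{aligned}\frac{I_z}{X_3}&=\frac{2p(1+2p^2)}{\lambda^2}+\frac\pi{\lambda^3}\Pi,\qquad \Pi\equiv1+(6+X)p^2+\big(\tfrac{45}8+\tfrac{35}{16}X\big)p^4,\\ -\frac{I_+}{X_3}&=\frac{2p(1+2p^2)}{\lambda^2}+\frac{3\pi p^2}{4\lambda^3}\big(\chi+\tfrac{15}2p^2\big).\end{aligned}\tag{18}$$

Three of the four matching conditions give

$$\alpha_0=g(1+2p^2),\qquad\beta_0=0,\qquad\alpha_1-2s_1\alpha_0=g^2\big(\chi+\tfrac{15}2p^2\big).\tag{19}$$

Equations (13) and (15) imply $g(1+s_1q^2)=1+\frac12(1+3X)p^2-\frac18X_3p^4$. The fourth condition becomes

$$(1+2p^2)\big[1+\tfrac12(1+3X)p^2-\tfrac18X_3p^4\big]+\tfrac12p^2\big(\chi+\tfrac{15}2p^2\big)+\tfrac38\beta_1p^4=\Pi+O(p^6).$$

It holds identically at orders $p^0$ and $p^2$, and it fixes $\beta_1$ at order $p^4$. Explicitly,

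$$\beta_1=\tfrac83-\tfrac52X,\qquad\alpha_1=10+X+X^2-\big(\tfrac{43}4-\tfrac{31}2X+12X^2+\tfrac12X^3+\tfrac34X^4\big)p^2.\tag{20}$$

Only $\alpha_2$ remains unknown.

### B. Averages over a bound orbit

Write $(\mathcal A,\mathcal B)=X_3\lambda^{-3}(\hat{\mathcal A},\hat{\mathcal B})$ and $W=1+e\cos f$, and let $\langle\cdot\rangle$ be the uniform average in $f$. The averages of $w,\dots,w^4$ give

$$\hat{\mathcal A}=\Pi+\tfrac32\alpha_1y+\big(\tfrac32\alpha_2+\tfrac{15}4\beta_1\big)p^2y+\big(\tfrac52\alpha_2+\tfrac{35}8\beta_1\big)y^2.\tag{21}$$

For $\hat{\mathcal B}$, let $v=f-\mathcal M(e,f)$. Integration of Eq. (15) gives $\psi-k\mathcal M=f+\Phi$, with

$$\Phi=kv+s_1ye\sin f+s_2y^2\big(2e\sin f+\tfrac14e^2\sin2f\big).$$

Thus $\hat{\mathcal B}=\langle(\alpha_0W+\alpha_1yW^2+\alpha_2y^2W^3)\cos2(f+\Phi)\rangle$. Expanding to second order in $\Phi$,

$$\begin{aligned}\hat{\mathcal B}={}&\tfrac14e^2y(\alpha_1-2s_1\alpha_0)-2\alpha_0kJ_1\\&+y^2\Big[\tfrac14e^2(3\alpha_2-5s_2-4\sigma\alpha_1+2\sigma^2)-2\sigma\alpha_1J_2-2\sigma^2(2J_3+J_4)\Big].\end{aligned}\tag{22}$$

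With $\bar\ell=\sqrt{1-e^2}$ and $\rho=(1-\bar\ell)/(1+\bar\ell)$, Appendix C gives

$$\begin{aligned}J_1&=\langle Wv\sin2f\rangle=\tfrac16\rho\,(1+2\bar\ell),\\ J_2&=\langle W^2v\sin2f\rangle=\tfrac1{48}\rho\,(25+50\bar\ell+33\bar\ell^2+12\bar\ell^3),\\ J_3&=\langle Wv\,e\sin f\cos2f\rangle=-\tfrac1{48}\rho\,(19+38\bar\ell+27\bar\ell^2+12\bar\ell^3),\\ J_4&=\langle Wv^2\cos2f\rangle=-\tfrac1{18}\rho\,\big[11+22\bar\ell+24\bar\ell^2+18\bar\ell^3+12\bar\ell^2\mathcal L(\bar\ell)\big],\end{aligned}\tag{23}$$

where

$$\mathcal L(\ell)=\frac1{(1-\ell)^2}\Big[2\ell\ln\frac{1+\ell}{2\ell}-(1-\ell)\Big],\qquad\mathcal L(0)=-1,\quad\mathcal L(1)=-\tfrac14.\tag{24}$$

By Eq. (6), $C_Z=\hat nh^{-3}\hat{\mathcal A}$ and $C_Y=3\hat nh^{-3}\hat{\mathcal B}$, with $\hat n=n_2a_2^{3/2}$. Equations (7), (8) and (13) convert everything to the Delaunay elements:

$$\begin{aligned}p^2&=-u\ell^2\big[1+u(6\ell-4\ell^2)\big],\qquad h^2=1+\eta p^2-\tfrac14\eta p^4,\qquad\bar\ell=\ell+3u\ell^2(1-\ell),\\ \hat n&=1+u\Big[9\ell-\tfrac{15-\eta}2\ell^2\Big]\\&\quad+u^2\Big[\tfrac{15}4(7-2\eta)\ell+54\ell^2-\tfrac{15}4(35-4\eta)\ell^3+\tfrac38(145-15\eta+\eta^2)\ell^4\Big].\end{aligned}\tag{25}$$

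At $\ell=1$ the coefficient of $u^2$ in $C_Z$ becomes $\alpha_2+\frac{679}{24}+\frac{133}8X-\frac{59}4X^2-\frac{13}4X^3-\frac38X^4$. Comparison with Eq. (11) gives the last coefficient,

$$\alpha_2=\tfrac{889}{12}+4X+\tfrac{183}7X^2+\tfrac32X^3+\tfrac34X^4.\tag{26}$$

### C. Secular Hamiltonian in closed form

*Result.* Substitution in Eqs. (21) and (22) gives the coefficients of Eq. (2) through order $u^2$:

$$C_Z=1+\frac u2\Big[3+5X-X^2+18\ell+(27-2X+4X^2)e_2^2\Big]+u^2\sum_{n=0}^4\mathsf Z_n\ell^n,\tag{27}$$

$$\begin{aligned}C_Y=\frac{1-\ell}{1+\ell}\Big\{&u\Big[\tfrac34\chi(1+\ell)^2-\sigma(1+2\ell)\Big]\\&+u^2\Big[\sum_{n=0}^4\mathsf Y_n\ell^n+\frac{6\sigma\ell^3}{1+\ell}+4\sigma^2\ell^2\mathcal L(\ell)\Big]\Big\}.\end{aligned}\tag{28}$$

The polynomials $\mathsf Z_n(X)$ and $\mathsf Y_n(X)$ are listed in Table I. Neither eccentricity has been expanded.

**Table I.** Coefficients of the powers of $X=m/M$ in Eqs. (27) and (28).

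| | $1$ | $X$ | $X^2$ | $X^3$ | $X^4$ |
|---|---|---|---|---|---|
| $\mathsf Z_0$ | 1575/8 | −15/16 | 915/14 | 15/4 | 15/8 |
| $\mathsf Z_1$ | 645/4 | 6 | 21 | 0 | 0 |
| $\mathsf Z_2$ | −327/2 | 111/8 | −2043/28 | −3/2 | −9/2 |
| $\mathsf Z_3$ | −885/4 | 45/2 | −75/2 | 0 | 0 |
| $\mathsf Z_4$ | 129 | −333/16 | 71/2 | −4 | 3 |
| $\mathsf Y_0$ | 819/16 | −507/16 | −571/336 | −55/48 | −5/24 |
| $\mathsf Y_1$ | 1089/8 | −633/8 | −1327/168 | −55/24 | −5/12 |
| $\mathsf Y_2$ | 1761/16 | −557/16 | 435/112 | 127/16 | 5/2 |
| $\mathsf Y_3$ | −39/2 | 221/4 | 17/4 | 49/4 | 4 |
| $\mathsf Y_4$ | −66 | 153/8 | −12 | 3/2 | 0 |

*Comparison with Arakida.* The terms linear in $u$ equal $-16Xu\,c_Z$ and $-16Xu\,c_Y$, where $c_Z$ and $c_Y$ are the coefficients of Ref. [5]. The agreement holds for all masses and eccentricities. Those coefficients were not used as input.

*Independent verification.* For $X=0$ and $X=1$ the bound-orbit integrals can be evaluated directly on Schwarzschild geodesics, with the integrands of Appendix B. This uses neither the normal form nor Eq. (10).

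- The coefficients of $(p^2y,\,y^2)$ in $\hat{\mathcal A}$ are $(105,\,\frac{1575}8)$ for $X=0$ and $(\frac{8265}{56},\,\frac{29895}{112})$ for $X=1$.
- A second-order epicyclic expansion gives $\hat{\mathcal B}=\frac14e^2(\frac{11}2y+\frac{637}8y^2)$ for $X=0$ and $\hat{\mathcal B}=\frac14e^2(3y+\frac{769}{14}y^2)$ for $X=1$.
- The marginally bound geodesic gives $\hat{\mathcal B}=\frac54y+\frac{273}{16}y^2$ for $X=0$.

All of these agree with Eqs. (21) and (22).

*Magnitude.* For $m\ll m_3$ and $e_2=0.8$,

$$C_Z\simeq1+15.5u+204u^2,\qquad C_Y\simeq2.54u+40.0u^2.$$

The merging triple of LR considered in Ref. [5] has $u\simeq3.8\times10^{-3}$ and $\delta\simeq7\times10^{-6}$. The new term raises $C_Y$ by 6%. It changes $C_Z$ by $3\times10^{-3}$, well above the inner 1PN correction of relative order $10\delta$.

## V. Strong-field form for a light binary

### A. Tidal field on an equatorial Kerr geodesic

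Let $X\to0$, and let the tertiary be a Kerr black hole of spin parameter $a_*$. The binary follows a stable eccentric equatorial geodesic with specific energy $\gamma$ and angular momentum $L$. In this section

$$w=\frac1r,\quad\lambda=L-a_*\gamma>0,\quad\Gamma=\gamma+\frac{a_*}\lambda,\quad\kappa=\Gamma^2-p^2,\quad N=1+\lambda^2w^2,$$

with $r$ the Boyer–Lindquist radius and $y=\lambda^{-2}$. A prime denotes the derivative with respect to the rescaled Mino time, $d\theta=\lambda w^2d\tau$. The geodesic equation and Marck's solution of parallel transport [18] read

$$w'^2=D(w)\equiv y\big[\Gamma^2-(\kappa-2w)N\big],\qquad\psi'=\frac\Gamma N,\tag{29}$$

$$\mathcal E_{zz}=w^3(1+3\lambda^2w^2),\qquad\mathcal E_+=-3w^3\,\Xi^2,\qquad\Xi\equiv\sqrt N\,e^{i\psi}.\tag{30}$$

We set $\theta=\psi=0$ at pericenter. The cubic $D$ has roots $0<w_1<w_2<w_3$, and the motion lies between $w_1$ and $w_2$. Note that $\Gamma\ne0$, since otherwise $D$ would have only one real root. Define the complete elliptic integrals

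$$(\Theta,\ \Psi,\ \Theta\bar w)=2\int_{w_1}^{w_2}\Big(1,\frac\Gamma N,w\Big)\frac{dw}{\sqrt D},\qquad(\tilde\Theta,\ \tilde\Psi)=2\int_{w_2}^{w_3}\Big(1,\frac\Gamma N\Big)\frac{dw}{\sqrt{-D}}.\tag{31}$$

In one radial period $\theta$ advances by $\Theta$ and the tidal axes turn by $\Psi=2\pi(1+k)$. The harmonics of the nonaxisymmetric field are

$$\mathcal B_n=-\frac1{6\pi}\oint\mathcal E_+e^{-i\nu_n\theta}d\tau,\qquad\nu_n=\frac{2(\Psi-n\pi)}\Theta,\qquad n\in\mathbb Z.\tag{32}$$

Averaging with $\theta$ as the independent variable, in axes that turn through $\nu_n\theta/2$, gives Eq. (6) with $\mathcal B_n$ in place of $\mathcal B$. In the weak field the slow harmonic is $n=2$.

### B. Closed form

*Result.* For every such geodesic,

$$\mathcal A=\frac\Theta{10\pi\lambda}\Big[(2\kappa^2\lambda^2-4)\bar w-2\kappa-3p^2\Big],\tag{33}$$

$$\mathcal B_n=(-1)^n\,\frac{\lambda^2\nu_n(\nu_n^2-\kappa)(\nu_n^2-4\kappa)+12(\nu_n-\Gamma)}{30\lambda\,\sinh\big(\tilde\Psi-\frac12\nu_n\tilde\Theta\big)}.\tag{34}$$

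Where the denominator vanishes, Eq. (34) is understood by continuity.

*Derivation.* Differentiating $w'^2=2w^3-\kappa w^2+2yw+yp^2$ gives

$$30w^3=w''''+5\kappa w''+(4\kappa^2-18y)w-y(4\kappa+6p^2).\tag{35}$$

Its integral over a period, inserted in $\mathcal A=(2\pi\lambda)^{-1}\oint(w+3\lambda^2w^3)\,d\theta$, proves Eq. (33).

For complex $\theta$, the function $w$ is elliptic with periods $\Theta$ and $i\tilde\Theta$. Its only pole in the period rectangle is at $\theta_*=(\Theta+i\tilde\Theta)/2$. There $w=2/\zeta^2+O(1)$ is even in $\zeta=\theta-\theta_*$. Equation (29) implies

$$\Xi''=(3w-\kappa)\,\Xi,\tag{36}$$

which is Lamé's equation of degree two. Hence $\Xi$ is regular wherever $w$ is. At the pole, $\psi'=\Gamma\zeta^4/(4\lambda^2)+\dots$ is regular, so $\Xi$ is meromorphic with a double pole.

Since $\Xi'/\Xi$ is elliptic, $\Xi$ has constant multipliers. Integration along the real and imaginary axes gives

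$$\Xi(\theta+\Theta)=e^{i\Psi}\,\Xi(\theta),\qquad\Xi(\theta+i\tilde\Theta)=e^{-\tilde\Psi}\,\Xi(\theta).$$

Together with $\Xi(\theta)\Xi(-\theta)=N$, these imply $\Xi(\theta_*+\zeta)\,\Xi(\theta_*-\zeta)=e^{i\Psi-\tilde\Psi}N$. Letting $\zeta\to0$ fixes the phase at the pole:

$$e^{2i\psi}=e^{i\Psi-\tilde\Psi}\Big[1+\frac{i\Gamma\zeta^5}{10\lambda^2}+\dots\Big].$$

Now integrate $\mathcal F=w\,\Xi^2e^{-i\nu_n\theta}$ around the period rectangle, and put $\Delta=\tilde\Psi-\nu_n\tilde\Theta/2$. The vertical sides cancel, and on the upper side $\mathcal F$ is multiplied by $e^{-2\Delta}$. Therefore

$$(1-e^{-2\Delta})\,2\pi\lambda\,\mathcal B_n=2\pi i\,\operatorname{Res}_{\theta_*}\mathcal F.$$

The residue of $w^{(2j)}e^{-i\nu\zeta}$ is $-2i\nu(-\nu^2)^j$. Equation (35) and the expansion of the phase then give

$$\operatorname{Res}_{\theta_*}\mathcal F=(-1)^ne^{-\Delta}\Big\{-\frac{i\nu_n}{15}\Big[\lambda^2(\nu_n^2-\kappa)(\nu_n^2-4\kappa)+12\Big]+\frac{4i}5\Gamma\Big\}.$$

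This proves Eq. (34).

### C. Commensurabilities

When $\Psi=n\pi$, the tidal tensor is periodic in the gyroscope frame and $\nu_n=0$. The amplitude is then independent of the clock used for averaging, and

$$\mathcal B_n=(-1)^{n+1}\frac{2\Gamma}{5\lambda\sinh\tilde\Psi}\neq0.\tag{37}$$

The averaged Hamiltonian thus contains $Y$ with axes fixed in the gyroscope frame. It is not symmetric about $\hat{\mathbf z}$, so $j_z=\mathbf j_1\cdot\hat{\mathbf z}$ is not conserved at first order in the quadrupole.

Near circular Schwarzschild orbits, $\Psi=2\pi\sqrt{(r-3)/(r-6)}$. The commensurabilities therefore branch from $r=6(n^2-2)/(n^2-4)$ with $n\ge3$. The first two radii are $42/5$ and $7$.

## VI. Discussion

### A. Relation to previous work

Table II compares the accuracy reached in the outer field.

**Table II.** Treatments of the quadrupole coupling.

| Work | Outer field | Masses | Outer eccentricity |
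|---|---|---|---|
| Arakida [5], Will [6] | 1PN | arbitrary | arbitrary |
| Camilloni et al. [7] | exact | $m\ll m_3$ | zero |
| Refs. [8, 9] | exact | $m\ll m_3$ | numerical, or small |
| Sec. IV | 2PN | arbitrary | arbitrary, closed form |
| Sec. V | exact, equatorial | $m\ll m_3$ | arbitrary, closed form |

Several ingredients are known in other settings. The unaveraged 2PN quadrupole coupling was derived for dynamical tides by Mandal et al. [12]. The axisymmetric quantities $I_z$ and $\mathcal A$ are implicit in the aligned-spin dynamics of bodies with spin-induced quadrupoles [15, 17]. An aligned quadrupole does not probe $\mathcal B$, and we know of no earlier evaluation of it at 2PN order.

Marck's angle has been expressed through elliptic integrals [19], and the resonance conditions for a binary near a Kerr black hole are given in Ref. [9]. The treatment of Lamé functions by their multipliers goes back to Hermite [20]. To our knowledge the amplitudes (34) and (37) are new.

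### B. Gauge

The argument of Sec. III C also applies with $\tau$ as the clock, because at 1PN order $\tau$ is a linear combination of $t$ and $V_r/w$. Through 2PN order, $\mathcal B$ is therefore the amplitude of a spectral line of the tidal field in proper time. It does not depend on the coordinates.

It does depend on the averaging gauge if a fictitious time is used [21]. The generator of Ref. [5] for that change is $-3A_{\rm Q}\Lambda_\tau\mathcal S/(4n_2)$, where $\Lambda_\tau$ depends on $e_2$ and $\partial\mathcal S/\partial\omega_2=4Y$. At leading order, its bracket with the outer and de Sitter precession terms shifts $C_Y$ by $3k\Lambda_\tau$.

For the true anomaly this shift cancels the term $-\sigma(1+2\ell)$ in Eq. (28). What remains agrees with the weak-field limit of Eq. (34) for $a_*=0$, which is $\mathcal B_2=7e^2/(4\lambda^5)$. Equation (28) should accordingly be combined with the quadrupole-squared Hamiltonian in the time gauge, including its $2\omega_2$ harmonic.

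### C. Limitations and outlook

Equations (27) and (28) give one sector of the 2PN three-body Hamiltonian. They omit the PN corrections to the inner quadrupole, terms quadratic in the inner spin, other multipoles and radiation reaction. When the ZLK and outer precession rates are comparable, the 1PN × quadrupole-squared and quadrupole-cubed terms can be as large as the term found here.

The closed form (34) is restricted to equatorial orbits. Away from the commensurabilities it refers to the Mino-time gauge, and the exact time-gauge coefficient remains the quadrature (5).

## VII. Summary

1. Through 2PN order, the averaged tidal field on the inner binary is determined by the monopole and spin–orbit dynamics, two test-body scattering problems and one circular-orbit function.
2. Equations (27) and (28) extend the quadrupole-type cross term from order $\delta\varepsilon^4$ to $\delta^2\varepsilon^5$, for arbitrary masses and eccentricities.
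3. For a light binary on an equatorial Kerr geodesic, Eqs. (33) and (34) give the coupling to all orders. The nonaxisymmetric amplitude is nonzero on every commensurability $\Psi=n\pi$.

## Appendix A: Precession relative to the gyroscope frame

Equation (8) gives the pericenter advance

$$k_{\rm per}=u\big[3+\big(\tfrac{15}4-\tfrac32\eta\big)p^2+\tfrac{15}4(7-2\eta)u\big].$$

In the effective-one-body form of Ref. [14], with $U$ the inverse radius, the gyrogravitomagnetic ratios are

$$g_S=2-\tfrac58\eta U-\tfrac{27}8\eta p_r^2,\qquad g_{S^*}=\tfrac32-\big(\tfrac98+\tfrac34\eta\big)U-\big(\tfrac{15}8+\tfrac94\eta\big)p_r^2.$$

A spin carried by $m$ turns through $\gamma U(1-2U)^{-1}(\eta g_S+X_3^2g_{S^*})$ per unit orbital azimuth $\phi$. To the order needed the effective orbit is a Schwarzschild geodesic. On it, the operation $(2\pi)^{-1}\oint d\phi$ gives

$$\frac{\gamma U}{1-2U}\to u\big(1+\tfrac{21}2u+3p^2\big),\qquad U^2\to\tfrac12u(3u+p^2),\qquad Up_r^2\to\tfrac12u(u+p^2).$$

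Hence

$$k_{\rm dS}=\eta u\big[2+(6-2\eta)p^2+\big(21-\tfrac{21}8\eta\big)u\big]+X_3^2u\big[\tfrac32+\big(3-\tfrac32\eta\big)p^2+\big(\tfrac{105}8-\tfrac94\eta\big)u\big].$$

Equation (9) is $k_{\rm per}-k_{\rm dS}$ with $u=y(1+\eta p^2)$.

## Appendix B: Scattering integrals

In both limits the light body follows a Schwarzschild geodesic. Its inverse radius is

$$U=\frac p\lambda\cos\phi+\frac{1+p^2(1+\sin^2\phi)}{\lambda^2}+O(\lambda^{-3}).$$

The integrands below vanish at the endpoints, so the range may be taken as $|\phi|<\pi/2$.

*Light binary, $X\to0$.* Equation (30) with $a_*=0$ gives

$$I_z=\frac1\lambda\int(U+3\lambda^2U^3)\,d\phi,\qquad I_+=-\frac3\lambda\int U\,\Xi^2\,d\phi.$$

The solution of Eq. (36) with $|\Xi|^2=1+\lambda^2U^2$ and $\psi(0)=0$ is

$$\Xi=\gamma\cos\phi+i\sin\phi+\frac p\lambda\big[\gamma(1+\sin^2\phi)-i\sin\phi\cos\phi\big]+O(\lambda^{-2}).$$

The $\lambda^{-2}$ coefficients of $I_z$ and $-I_+$ are both $2p(1+2p^2)$. Their $\lambda^{-3}$ coefficients are $\pi(1+6p^2+\frac{45}8p^4)$ and $3\pi(\frac74p^2+\frac{15}8p^4)$.

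*Light tertiary, $X\to1$.* A constant quadrupole changes the on-shell action by $-\frac12Q^{ij}\int\mathcal E_{ij}d\tau$. At first order in $m_3$ this equals the change in the action of the tertiary,

$$\tfrac12m_3\int\delta g_{\mu\nu}\,\frac{dx^\mu}{d\tau_3}\frac{dx^\nu}{d\tau_3}\,d\tau_3 .$$

Here $\delta g$ is the decaying static quadrupolar perturbation of the Schwarzschild metric [22]. With $\Phi_{\rm Q}=-\frac32Q_{ij}n^in^jU^3$ and angular indices $A,B$,

$$\delta g_{tt}=-2\Phi_{\rm Q}(1-2U)\,\mathsf h,\qquad\delta g_{rr}=-\frac{2\Phi_{\rm Q}\,\mathsf h}{1-2U},\qquad\delta g_{AB}=-2\Phi_{\rm Q}\,\mathsf k\,g_{AB},$$

where $\mathsf h=1+3U+\frac{50}7U^2+\dots$ and $\mathsf k=1+\frac52U+\frac{36}7U^2+\dots$. Eliminating the radial velocity with the mass-shell condition gives

$$\int\mathcal E_{ij}\,d\tau=-\frac{3X_3}\lambda\int n^{\langle i}n^{j\rangle}\,U\Big[\mathsf h\Big(\frac{2\gamma^2}{1-2U}-1\Big)+(\mathsf k-\mathsf h)\lambda^2U^2\Big]d\phi.$$

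To the order needed the square bracket is $1+2p^2+(7+10p^2)U-\frac12\lambda^2U^3$. The $\lambda^{-2}$ terms are as before. The $\lambda^{-3}$ coefficients of $I_z/X_3$ and $-I_+/X_3$ are $\pi(1+7p^2+\frac{125}{16}p^4)$ and $3\pi(\frac32p^2+\frac{15}8p^4)$. Weighting the two limits by $X_3$ and $X$ gives Eq. (18).

## Appendix C: Kepler averages

Since $dv/df=1-\bar\ell^3/W^2$, an integration by parts gives, for any function $\mathcal G(W)$,

$$\Big\langle v\,e\sin f\,\frac{d\mathcal G}{dW}\Big\rangle=\big\langle\mathcal G\,(1-\bar\ell^3/W^2)\big\rangle\equiv\mathcal D[\mathcal G].$$

An equivalent identity is used in Ref. [5]. With $e\cos f=W-1$,

$$J_1=e^{-2}\mathcal D\big[\tfrac23W^3-W^2\big],\qquad J_2=e^{-2}\mathcal D\big[\tfrac12W^4-\tfrac23W^3\big],\qquad J_3=J_2-J_1-\tfrac12\mathcal D[W^2].$$

An antiderivative of $W\cos2f$ is $\sin f\,(2W^2-W-\bar\ell^2)/(3e)$. Two integrations by parts therefore give

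$$J_4=-\frac2{3e^2}\,\mathcal D\Big[\tfrac23W^3-\tfrac12W^2-(\bar\ell^2+2\bar\ell^3)W+\bar\ell^3\ln W-\frac{\bar\ell^5}W\Big].$$

Equation (23) follows from the elementary averages

$$\begin{aligned}\mathcal D[W]&=1-\bar\ell^2,&\mathcal D[W^2]&=\tfrac32-\tfrac12\bar\ell^2-\bar\ell^3,\\ \mathcal D[W^3]&=\tfrac52-\tfrac32\bar\ell^2-\bar\ell^3,&\mathcal D[W^4]&=\tfrac{35}8-\tfrac{15}4\bar\ell^2-\tfrac32\bar\ell^3+\tfrac38\bar\ell^4+\tfrac12\bar\ell^5,\\ \mathcal D[W^{-1}]&=\tfrac12+\bar\ell^{-1}-\tfrac32\bar\ell^{-2},&\mathcal D[\ln W]&=1-\bar\ell+2\ln\frac{1+\bar\ell}{2\bar\ell}.\end{aligned}$$
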